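\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\cA{\mathcal{A}}
\def\cU{\mathcal{U}}
\def\cF{\mathcal{F}}
\def\cT{\mathcal{T}}
\def\cZ{\mathcal{Z}}
\def\BB{\mathbf{B}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\mm{\mathfrak{m}}
\def\lt{\operatorname{lt}}

\begin{document}

\title[Triangular bases and cluster structures]
{Triangular bases do not depend on the cluster structure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction and main results}
\label{sec:intro}

Berenstein and Zelevinsky \cite{BZ14} attached a basis of Kazhdan--Lusztig type to every acyclic quantum seed. Their main theorem says that this basis is unchanged when the seed is mutated into another acyclic one. Qin \cite{Q17} extended the notion to seeds that need not be acyclic, and identified the resulting \emph{common triangular basis} with the dual canonical basis in the case of quantum unipotent cells \cite{Q20}. Recently Fei and Liu \cite{FL} constructed it for every quantum cluster algebra with a reddening sequence. In all these results the basis belongs to a mutation class of seeds, that is, to a cluster structure on the algebra.

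We prove that it belongs to the algebra itself. Every isomorphism between quantum cluster algebras with reddening sequences matches their triangular bases up to factors $\pm v^k$. The isomorphism is not required to respect seeds, mutations, or the bar-involution. We know of no way to deduce this from invariance under mutations: there is no general theorem connecting two cluster structures on one algebra by mutations, and in the absence of reddening sequences a variety can carry inequivalent cluster structures \cite{Zhou}.

What replaces the chain of mutations in our argument is the following \emph{growth lemma} for convex functions on a lattice; it is proved in Section~\ref{sec:growth}. We write $e_1,\dots,e_m$ for the standard basis of $\ZZ^m$, and set
$$e=e_1+\cdots+e_m,\qquad P=\ZZ_{\geq 0}^m,\qquad P^\circ=\ZZ_{>0}^m .$$

\begin{theorem}
\label{th:growth}
Let $\Lambda$ be a skew-symmetric bilinear form on $\ZZ^m$. For each $i\in[1,m]$, let $N_i\subset\ZZ^m$ be a finite set containing $0$, whose elements $p$ are pairwise incongruent modulo $\ker\Lambda$ and satisfy $\Lambda(e_i,p)\leq 0$. Suppose that a function $\varphi:P\to\RR_{\geq 0}$ and a constant $\kappa$ have the following properties:
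\begin{enumerate}
\item $\varphi(h)\leq\kappa(1+|h|^2)$ for all $h\in P$;
\item $2\varphi(h)\leq\varphi(h+u)+\varphi(h-u)$ whenever $h,\,h\pm u\in P$;
\item for every $i$ and every $h$ with sufficiently large coordinates, some two entries in the list
$$\varphi(h+2e_i),\qquad \varphi(h+p)+\Lambda(h,p)\quad(p\in N_i)$$
differ by at most $\kappa$.
\end{enumerate}
Then $\varphi(h)=o(|h|^2)$ in every closed cone contained in $\RR_{>0}^m\cup\{0\}$.
\end{theorem}

To state our results, we fix notation following \cite{BZ05,BZ14}. Put $R=\ZZ[v,v^{-1}]$ and $\mm=v^{-1}\ZZ[v^{-1}]$; the units of $R$ are the elements $\pm v^k$. A \emph{quantum seed} consists of:
\begin{itemize}
\item an integer $m\times n$ matrix $\tilde B=(b_{ik})$ with columns $b_1,\dots,b_n$;
\item an integral skew-symmetric form $\Lambda$ on $\ZZ^m$ with $\Lambda(b_k,e_i)=\delta_{ik}d_k$ for some positive integers $d_k$;
\item the based quantum torus $\cT=\bigoplus_{g\in\ZZ^m}RX^g$, in which $X^gX^{g'}=v^{\Lambda(g,g')}X^{g+g'}$.
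\end{itemize}
The elements $X_i=X^{e_i}$ form the extended cluster, and those with $i>n$ are frozen. The mutation $\mu_k$ replaces $X_k$ by
$$X'_k=X^{-e_k+[b_k]_+}+X^{-e_k+[-b_k]_+}.$$
All tori of a mutation class lie in one skew-field of fractions $\cF$. The \emph{quantum cluster algebra} $\cA$ is generated over $R$ by all extended clusters and the inverses of the frozen variables. It is contained in the \emph{upper} algebra $\cU$, the intersection of all the tori. A \emph{cluster monomial} is an element $X^x$ of some seed with $x_k\geq0$ for $k\leq n$. The \emph{bar-involution} reverses products, inverts $v$, and fixes the monomials $X^g$ of every seed.

A \emph{reddening sequence} is a sequence of mutations after which all $c$-vectors are nonpositive. An acyclic seed always has one, and in the acyclic case $\cA=\cU$ \cite{BZ05}. Our starting point is the following existence theorem; see \cite[Theorem~1.1]{FL} and the comparison with Qin's definition given in that paper.

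\begin{theorem}[Fei--Liu]
\label{th:FL}
If $\cA$ has a reddening sequence, then $\cU$ has a unique $R$-basis $\BB$ of bar-invariant elements that contains all cluster monomials and, in every seed, can be labeled as $\{L_g:g\in\ZZ^m\}$ so that
\begin{align}
\label{eq:pointed}
L_g&\in X^g+\sum_{r}R\,X^{g+\tilde Br},\\
\label{eq:triangular}
v^{-\Lambda(x,g)}X^xL_g&\in L_{g+x}+\sum_r\mm\,L_{g+x+\tilde Br}
\end{align}
for every cluster monomial $X^x$ of that seed. Here $r$ runs over $\ZZ_{\geq0}^n\setminus\{0\}$.
\end{theorem}

We call $\BB$ the \emph{triangular basis} of the cluster structure. For an acyclic seed it is the basis of \cite{BZ14}, as shown in \cite{Q20}. Here is our main result.

\begin{theorem}
\label{th:main}
Let $\cA_1$ and $\cA_2$ be quantum cluster algebras with reddening sequences, and let $\BB_1\subset\cU_1$ and $\BB_2\subset\cU_2$ be their triangular bases. Every isomorphism of $R$-algebras $f:\cA_2\to\cA_1$ extends to an isomorphism $\cU_2\to\cU_1$, and
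$$f(R^\times\BB_2)=R^\times\BB_1 .$$
In particular, every $R$-algebra automorphism of $\cA_1$ permutes $\BB_1$ up to units of $R$.
\end{theorem}

The units cannot be omitted (see Section~\ref{sec:example}). In the setting of \cite{BZ14} we obtain a complete answer to the question of when the construction gives the canonical basis. Call a linear order $\lhd$ on $[1,n]$ \emph{compatible} with a seed if $b_{ij}\leq0$ whenever $i\lhd j$.

\begin{corollary}
\label{cor:acyclic}
Let $\cA$ be an acyclic quantum cluster algebra with triangular basis $\BB$. Take an acyclic seed of any quantum cluster structure on the $R$-algebra $\cA$, not assumed to be related to the original one by mutations, and a linear order $\lhd$ on its mutable indices. The basis attached to these data in \cite[Theorem~1.4]{BZ14} coincides with $\BB$ up to units of $R$ if and only if $\lhd$ is compatible with the seed.
\end{corollary}

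We deduce Theorem~\ref{th:main} from a statement in which no second cluster structure appears. A \emph{chart} of $\cA$ is a family $Z_1,\dots,Z_{m'}\in\cA$ such that:
\begin{itemize}
\item $Z_iZ_j=v^{2\Lambda'(e_i,e_j)}Z_jZ_i$ for an integral skew-symmetric form $\Lambda'$;
\item the Laurent monomials $Z^h\in\cF$, normalized by $Z^{e_i}=Z_i$ and $Z^hZ^{h'}=v^{\Lambda'(h,h')}Z^{h+h'}$, are linearly independent over $R$;
\item their $R$-span $\cT'$ contains $\cA$.
\end{itemize}
By the quantum Laurent phenomenon \cite{BZ05}, every extended cluster is a chart.

Given a chart, call a vector $p$ \emph{negative} if $p\notin\ker\Lambda'$ and $\Lambda'(e_i,p)\leq0$ for all $i$. Write $g'\prec g$ if $g'-g$ is negative. An element of $\cT'$ is \emph{pointed at} $g$ if it lies in $Z^g+\sum_{g'\prec g}RZ^{g'}$. In a seed, the vectors $\tilde Br$ in \eqref{eq:pointed} are negative, so $L_g$ is pointed at $g$.

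We also need the \emph{Donaldson--Thomas twist} (see \cite{Q20,KQW}). Let $X_{[1]}^g$ denote the monomials of the seed at the end of a reddening sequence. Its cluster monomials are the elements $X_{[1]}^g=L_{\psi(g)}$, where $\psi$ is a lattice isomorphism. This isomorphism preserves the skew forms, changes the signs of the mutable coordinates up to a permutation, and takes the exchange columns to the vectors $-b_k$; see \cite[Lemma~1.2]{FL} and its proof. Hence $X^g\mapsto X_{[1]}^{-\psi^{-1}(g)}$ defines an $R$-algebra automorphism $\rho$ of $\cF$ that takes seeds to seeds, up to frozen factors. By the uniqueness in Theorem~\ref{th:FL}, we have, in the initial seed,
\begin{equation}
\label{eq:rho}
\rho(\cA)=\cA,\qquad\rho(\BB)=\BB,\qquad\rho(X^x)=L_{-x}\quad(x\in P).
\end{equation}

\begin{theorem}
\label{th:chart}
Let $\cA$ have a reddening sequence, and let $Z_1,\dots,Z_{m'}$ be any chart of $\cA$. Then $m'=m$ and $\cU\subset\cT'$. After multiplying each $Z_i$ by a suitable unit of $R$, the elements of $\BB$, taken with suitable signs, can be labeled as $\{L'_g:g\in\ZZ^m\}$ so that, for all $g\in\ZZ^m$ and $h\in P$:
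\begin{enumerate}
\item $L'_g$ is pointed at $g$ in $\cT'$;
\item $L'_h=Z^h$ and $L'_{-h}=\rho(Z^h)$;
\item $v^{-\Lambda'(h,g)}Z^hL'_g\in L'_{g+h}+\sum_{g'\prec g+h}\mm\,L'_{g'}$.
\end{enumerate}
\end{theorem}

Part (2) has the following immediate consequence.

\begin{corollary}
\label{cor:monomials}
If $\cA$ has a reddening sequence, then $R^\times\BB$ contains all cluster monomials of all quantum cluster structures on the $R$-algebra $\cA$, whether or not these structures have reddening sequences.
\end{corollary}

\begin{remark}
By \cite{GY,Q20}, the integral form of a quantum unipotent cell of symmetrizable Kac--Moody type is a quantum cluster algebra with a reddening sequence, and $\BB$ is its localized dual canonical basis up to powers of $v$. So that basis is determined, up to units, by the algebra structure alone. Invariance under particular maps, such as the twist \cite{KO}, has previously been established one map at a time.
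\end{remark}

\begin{remark}
The bilinear form of Section~\ref{sec:form} is, up to normalization, the infrared formula for the Schur pairing of line defects \cite{CGS,AG}. Its almost orthonormality and its behavior with respect to $\rho$ are among Gaiotto's conjectural axioms \cite{Ga}; we prove the part that we need. The limits of products of cluster monomials used there come from \cite{FL}, and the recognition of basis elements by their norm is modeled on \cite[Chapter~14]{Lu}. Leading terms in quantum tori were applied to automorphism problems by Yakimov \cite{Ya}. Lemma~\ref{lem:reciprocity} is an elementary relative of theta reciprocity \cite{CMMM}. A classical result in a similar spirit is the theorem of Keel and Yu \cite{KY} that their mirror algebra is independent of the choice of torus.
\end{remark}

\begin{remark}
When $\cA_i=\cU_i$, Theorem~\ref{th:main} covers all isomorphisms of the upper algebras. When $\cA_i\neq\cU_i$, we have not been able to treat an isomorphism $\cU_2\to\cU_1$ that does not take $\cA_2$ onto $\cA_1$. The main obstacle is that we can prove Proposition~\ref{pr:adjoint} only for $F\in\cA$.
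\end{remark}

Theorem~\ref{th:chart} is proved in Sections~\ref{sec:charts}--\ref{sec:basis}. Section~\ref{sec:charts} compares leading terms in two charts. Section~\ref{sec:form} constructs a bilinear form for which left multiplication by any element of $\cA$ is a normal operator. In Section~\ref{sec:monomials}, normality and the growth lemma show that monomials with large exponents in any chart belong to $\BB$. Section~\ref{sec:basis} recovers the whole basis from these monomials. We derive Theorem~\ref{th:main} and Corollary~\ref{cor:acyclic} in Section~\ref{sec:main}, give an example in Section~\ref{sec:example}, and prove the growth lemma in Section~\ref{sec:growth}.

\section{Proof of Theorem~\ref{th:chart}-I. Comparing two charts}
\label{sec:charts}

Throughout Sections~\ref{sec:charts}--\ref{sec:basis}, the algebra $\cA$ has a reddening sequence.

Let $\cT$ be the torus of a chart, with monomials $X^g$ and form $\Lambda$. For a real vector $x$ and $0\neq F\in\cT$, let $\nu_x(F)$ be the largest value of $\Lambda(x,g)$ over the exponents $g$ of $F$. Let $\lt_x(F)$ be the sum of the terms where this value is attained. Then
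$$\nu_x(FG)=\nu_x(F)+\nu_x(G),\qquad\nu_x(F+G)\leq\max(\nu_x(F),\nu_x(G)),$$
and $\nu_x$ extends to $\cF$ with the same properties. We write $F\mapsto F^-$ for the automorphism $X^g\mapsto X^{-g}$ of $\cT$. The same objects for a second chart $\cT'$ carry a prime.

All charts have the same center $\cZ$. Indeed, in a seed every $z\in\ker\Lambda$ has zero mutable coordinates, because $\Lambda(b_k,z)=d_kz_k$. So $X^z$ is a unit of $\cA$, and is therefore a unit multiple of a monomial in any other chart. The center of $\cF$ is the fraction field of the center of either torus, so every central monomial of the other chart arises in this way.

Call $x$ \emph{generic} if $\Lambda(x,g)\neq0$ for all integer vectors $g\notin\ker\Lambda$. For generic $x$ we have $\lt_x(F)\in\cZ X^g$, where the \emph{leading exponent} $g$ is defined modulo $\ker\Lambda$. The map $\lt_x$ extends multiplicatively to $\cF^\times$, with values in $\bigcup_g\operatorname{Frac}(\cZ)X^g$.

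Sending $h$ to the leading exponent of $Z^h$ is a homomorphism, and the commutation relations show that it preserves the skew forms. It is therefore injective modulo the kernels, and different cosets of $\ker\Lambda'$ have different values of $\nu_x(Z^h)$. This gives the following rule:
\begin{equation}
\label{eq:rule}
\parbox{0.82\textwidth}{for $F\in\cT'$ we have $\lt_x(F)=\lt_x(F_0)$, where $F_0$ is the sum of the terms of $F$ in the coset of $\ker\Lambda'$ with the largest $\nu_x(Z^h)$.}
\end{equation}
Since $\cF$ is the skew-field of fractions of $\cT'$, it follows that the homomorphism is bijective modulo the kernels.

\begin{lemma}
\label{lem:reciprocity}
For any two charts and nonnegative integer vectors $x,h$, we have $\nu_x(Z^h)=\nu'_{-h}(X^x)$.
\end{lemma}

\begin{proof}
Choose a generic $\tilde x$ so close to $x$ that the leading exponent $g$ of $Z^h$ for $\tilde x$ satisfies $\Lambda(x,g)=\nu_x(Z^h)$. By \eqref{eq:rule}, some monomial $Z^{h'}$ occurring in $X^x\in\cT'$ has leading exponent $x$. Hence
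$$\nu_x(Z^h)=\Lambda(x,g)=\Lambda'(h',h)\leq\nu'_{-h}(X^x).$$
For the reverse inequality, interchange the two charts and perturb $-h$ instead of $x$.
\end{proof}

\begin{lemma}
\label{lem:two-charts}
Let $\cT$ be the initial torus and $\cT'$ any chart. Then $m'=m$. After multiplying the $Z_i$ by units of $R$, there is a lattice automorphism $\gamma$ with $\Lambda(\gamma h,\gamma h')=\Lambda'(h,h')$ such that, for $x,h\in P$ and $y=\gamma^{-1}x$:
\begin{enumerate}
\item $Z^h$ is pointed at $\gamma h$ in $\cT$;
\item $X^x\in Z^y+\sum_{g\succ y}RZ^g$;
\item $\rho(X^x)$ is pointed at $-y$ in $\cT'$;
\item $\rho(Z^h)$ is pointed at $-h$ in $\cT'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a generic $x_0\in\RR_{>0}^m$. For each $g\in\ZZ^m$, the algebra $\cA$ contains an element pointed at $g$ in $\cT$, namely a multiple of $X^a\rho(X^b)$ with $a,b\in P$ and $a-b=g$. Applying \eqref{eq:rule} to it, we get $X^g=f\lt_{x_0}(Z^h)$ for some $h$ and some $f\in\cZ$. In the same way $X^{-g}=f'\lt_{x_0}(Z^{-h})$ with $f'\in\cZ$. Thus $ff'=1$, and $f$ is a unit multiple of a central monomial.

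It follows that every $\lt_{x_0}(Z^h)$ is a unit multiple of a monomial $X^{\gamma h}$. The homomorphism $\gamma$ is bijective on the kernels and modulo the kernels, so it is bijective. We rescale the $Z_i$ so that $\lt_{x_0}(Z^h)=X^{\gamma h}$ for all $h$.

(1) By Lemma~\ref{lem:reciprocity}, the function $x\mapsto\nu_x(Z^h)$ is additive on $P$. It is also continuous and positively homogeneous, so it is linear on $\RR_{\geq0}^m$. Near $x_0$ it equals $\Lambda(x,\gamma h)$, hence it does so on the whole orthant. Together with $\lt_{x_0}(Z^h)=X^{\gamma h}$, this proves (1).

(2) By \eqref{eq:rule}, the only term of $X^x$ in the coset $y+\ker\Lambda'$ is $Z^y$. By Lemma~\ref{lem:reciprocity} and (1), we have $\nu'_{-h}(X^x)=\Lambda'(y,h)$ for all $h\in P$. This proves (2).

(3) The elements $\rho(X_i)$ form a chart. Write $Z^h=\sum z_g\,\rho(X^g)$. Lemma~\ref{lem:reciprocity} gives
$$\nu'_h(\rho(X^x))=\max\{\Lambda(g,x):z_g\neq0\}.$$
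For generic $\tilde x\in\RR^m_{>0}$ we have $\lt_{\tilde x}(\rho(X^g))=X^{-g}$ by \eqref{eq:rho}. So \eqref{eq:rule} and (1) give
$$\max\{\Lambda(g,\tilde x):z_g\neq0\}=\nu_{\tilde x}(Z^h)=\Lambda(\tilde x,\gamma h).$$
Letting $\tilde x\to x$, we get $\nu'_h(\rho(X^x))=\Lambda'(h,-y)$ for all $h\in P$. By \eqref{eq:rule}, the only term of $\rho(X^x)$ in the coset $-y+\ker\Lambda'$ is $Z^{-y}$. This proves (3).

(4) Let $h_0\in\RR^m_{>0}$ be generic for $\cT'$. By (2) and (3),
$$\lt'_{-h_0}(X^g)=Z^{\gamma^{-1}g},\qquad\lt'_{h_0}(\rho(X^g))=Z^{-\gamma^{-1}g}$$
for $g\in P$, and hence for all $g$. Applying \eqref{eq:rule} to expansions in the charts $\cT$ and $\rho(\cT)$, we obtain $\lt'_{h_0}(\rho(F))=(\lt'_{-h_0}F)^-$ for all $F\in\cT$. In particular $\lt'_{h_0}(\rho(Z^h))=Z^{-h}$ for every such $h_0$, which is (4).
\end{proof}

If $\cT'$ comes from a seed, no rescaling is needed, because cluster monomials are already pointed in $\cT$. Since $\rho$ permutes $\BB$, part (4) shows that
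\begin{equation}
\label{eq:rho-all}
\rho(X^x)=L_{-x}\quad(x\in P)\quad\text{in every seed.}
\end{equation}

\section{Proof of Theorem~\ref{th:chart}-II. A bilinear form}
\label{sec:form}

Let $K=\QQ((v^{-1}))$, and let $\deg$ denote the degree in $v$, with $\deg0=-\infty$. For $F=\sum c_gL_g\in K\otimes_R\cU$, set $\deg F=\max\deg c_g$. This does not depend on the seed, and $\deg\rho(F)=\deg F$. We write $F\equiv G$ if $\deg(F-G)<0$, and use the same notation for scalars.

For every cluster monomial $X^x$ of every seed, \eqref{eq:pointed} and \eqref{eq:triangular} give
\begin{equation}
\label{eq:deg-mult}
\begin{gathered}
\nu_x(F)=\max\{\Lambda(x,g):c_g\neq0\},\\
\deg(X^xF)=\max_g\big(\deg c_g+\Lambda(x,g)\big)\leq\deg F+\nu_x(F).
\end{gathered}
\end{equation}

Fix a seed. We work in the ring of formal series $\sum\xi_gX^g$ over $K$ supported in finitely many sets $g+\tilde B\ZZ_{\geq0}^n$. There is a unique series $S=\sum_{r\in\ZZ^n_{\geq0}}S_rX^{\tilde Br}$ with $S_0=1$ such that
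$$X^e\rho(X^e)S=X^eSX^{-e}.$$
Indeed, by \eqref{eq:rho-all} this equation expresses $(v^{2\Lambda(e,\tilde Br)}-1)S_r$ through earlier coefficients, and $\Lambda(e,\tilde Br)<0$ for $r\neq0$.

For $x\in P$, the series $\rho(X^x)SX^x$ satisfies the same conditions, so it equals $S$. Hence $\rho(F)S=SF^-$ for all $F\in\cU$. The map $\iota(G)=GS$ therefore satisfies
\begin{equation}
\label{eq:iota}
\iota(FG)=F\iota(G),\qquad\iota(G\rho(F))=\iota(G)F^-\qquad(F,G\in\cU).
\end{equation}

For any family $\xi=(\xi_g)_{g\in\ZZ^m}$ in $K$, put $\deg\xi=\sup\deg\xi_g$. Call $\xi$ \emph{bounded} if $\deg\xi<\infty$. Let $V$ be the space of families with $\deg\xi_g\to-\infty$ as $g\to\infty$.

\begin{lemma}
\label{lem:iota}
We have $\iota(L_g)\equiv X^g$ and $\iota(L_g)\in V$. The map $\iota$ identifies $V$ with the completion of $K\otimes_R\cU$ with respect to $\deg$.
\end{lemma}

\begin{proof}
For $a,b\in P$ with $a-b=g$, put $I(a,b)=v^{\Lambda(a,b)}X^a\rho(X^b)$. By \eqref{eq:triangular} and \eqref{eq:rho-all}, we have $I(a,b)\in L_g+\sum_{r\neq0}\mm L_{g+\tilde Br}$. By \eqref{eq:iota},
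\begin{equation}
\label{eq:iota-I}
\iota(I(a,b))=\sum_rv^{\Lambda(a+b,\tilde Br)}S_rX^{g+\tilde Br}.
\end{equation}
Let all coordinates of $b$ tend to infinity, with $g$ fixed. The right side tends to $X^g$ coefficientwise. Each coefficient of an expansion in the series $\iota(L_{g+\tilde Br})$ depends on only finitely many Laurent coefficients. Therefore
$$X^g=\iota(L_g)+\sum_{r\neq0}\varepsilon_r\,\iota(L_{g+\tilde Br}),\qquad\deg\varepsilon_r<0.$$
Inverting these unitriangular relations gives $\iota(L_g)\equiv X^g$. So $\iota$ preserves $\deg$.

In particular $\deg S=\deg\iota(1)=0$, so the convergence in \eqref{eq:iota-I} is uniform. Thus the closure of $\iota(K\otimes\cU)$ in the space of bounded families contains $V$. Conversely, since $\iota(L_g)\equiv X^g$, every nonzero element of this closure can be reduced to one of smaller degree by subtracting a finite sum of monomials. By iteration, the closure is $V$.
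\end{proof}

We can now define a symmetric bilinear form with values in $K$ by
$$(G,H)=\sum_g\iota(G)_g\,\iota(H)_g .$$
A nontrivial sum of squares of rational numbers is nonzero. Hence
\begin{equation}
\label{eq:form}
\begin{gathered}
(L_g,L_{g'})\equiv\delta_{g,g'},\qquad\deg(G,G)=2\deg G,\\
\deg(G,H)\leq\deg G+\deg H .
\end{gathered}
\end{equation}

\begin{proposition}
\label{pr:adjoint}
We have $(FG,H)=(G,H\rho(F))$ for all $F\in\cA$ and $G,H\in\cU$.
\end{proposition}

\begin{proof}
For a seed $t$, denote the form by $(\,,)_t$. Let $\cA_t$ be the set of $F\in\cU$ for which the identity holds for this form and all $G,H$. It is a subalgebra of $\cU$.

Put $\xi=\iota(G)$ and $\eta=\iota(H)$. For any $a\in\ZZ^m$, the pairing of $X^a\xi$ with $\eta$ and the pairing of $\xi$ with $\eta X^{-a}$ are both given by the series $\sum_gv^{\Lambda(a,g)}\xi_g\eta_{g+a}$. This series converges if $X^a\xi$ is bounded. By \eqref{eq:iota}, it follows that $F\in\cA_t$ provided that $X^a\xi$ is bounded for every $G$ and every exponent $a$ of $F$. In particular, $\cA_t$ contains the cluster monomials of $t$.

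We check the same condition for $X'_k=X^a+X^{a+b}$, where $b=b_k$ and $a=-e_k+[-b_k]_+$. Put $\zeta_g=v^{\Lambda(a,g)}\xi_g$ and $\lambda=v^{\Lambda(b,g)}$; note that $\lambda$ is constant along $g+\ZZ b$. The coefficients of $X^a\xi$ and $X^{a+b}\xi$ are $\zeta_g$ and $\lambda\zeta_g$, respectively. The elements
$$\alpha=\zeta_{g+b}+\lambda\zeta_g,\qquad\beta=\zeta_g+\lambda\zeta_{g+b}$$
are coefficients of $\iota(X'_kG)$ and $\iota(G\rho(X'_k))$. So their degrees have an upper bound $D$ independent of $g$.

If $\lambda\neq1$, the equality $(1-\lambda^2)\zeta_g=\beta-\lambda\alpha$ shows that both $\zeta_g$ and $\lambda\zeta_g$ have degree at most $D$. If $\lambda=1$, the same bound follows by induction along $g+\ZZ b$, because $\zeta_{g-jb}=0$ for large $j$. Thus $X'_k\in\cA_t$.

Now let $t'=\mu_k(t)$, with monomials $Z^g$ and form $\Lambda'$. Let $\varepsilon_g$ be the element of the completion of $K\otimes\cU$ that corresponds to $Z^g$ under Lemma~\ref{lem:iota} for $t'$. It is the limit of the elements $I(a,b)$ of $t'$ with $a-b=g$. For $h\in P$ we have
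\begin{align*}
Z^hI(a,b)&=v^{\Lambda'(h,g)}I(a+h,b),\\
I(a,b)\rho(Z^h)&=v^{\Lambda'(h,g)}I(a,b+h).
\end{align*}
We have just shown that $Z^h\in\cA_t$. Passing to the limit, we obtain
$$v^{\Lambda'(h,g)}(\varepsilon_{g+h},\varepsilon_{g'+h})_t=v^{\Lambda'(h,g')}(\varepsilon_g,\varepsilon_{g'})_t .$$
Compare this with the same equality with $g$ and $g'$ interchanged. We see that $(\varepsilon_g,\varepsilon_{g+z})_t$ vanishes unless $z\in\ker\Lambda'$. In that case it is a scalar $c_z$, independent of $g$, of degree at most $0$. Consequently
$$(G,H)_t=\sum_{z\in\ker\Lambda'}c_z\,(Z^zG,H)_{t'} .$$
The $Z^z$ are central, so $\cA_{t'}\subset\cA_t$. By symmetry, $\cA_t$ does not depend on $t$. It therefore contains all cluster monomials, and so contains $\cA$.
\end{proof}

From now on we use the form of the initial seed.

\begin{corollary}
\label{cor:normal}
For $F\in\cA$ and $G\in\cU$ we have $\deg(FG)=\deg(G\rho(F))$. For any chart and $a,b\in P$ we have
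\begin{equation}
\label{eq:convex}
2\deg(Z^{a+b}G)\leq\deg(Z^{2a}G)+\deg(Z^{2b}G).
\end{equation}
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:form} and
$$(FG,FG)=(G,FG\rho(F))=(G\rho(F),G\rho(F)).$$
Similarly,
$$(Z^{a+b}G,Z^{a+b}G)=(Z^aZ^bG,Z^bZ^aG)=(Z^bG\rho(Z^b),Z^aG\rho(Z^a)).$$
Now \eqref{eq:form} and the first claim give \eqref{eq:convex}.
\end{proof}

\section{Proof of Theorem~\ref{th:chart}-III. Monomials with large exponents}
\label{sec:monomials}

Fix a chart, rescaled as in Lemma~\ref{lem:two-charts}. Write $\min h$ for the smallest coordinate of $h$.

\begin{proposition}
\label{pr:large}
There is $k_0$ such that $Z^h=L_{\gamma h}$ whenever $\min h\geq k_0$.
\end{proposition}

For $h\in P$, put
$$\varphi(h)=\deg Z^h,\qquad\theta(h)=\deg(\iota(Z^h)-X^{\gamma h}).$$
By Lemma~\ref{lem:two-charts}(1), the series $\iota(Z^h)-X^{\gamma h}$ involves only exponents $g\prec\gamma h$. Hence $\varphi=\max(0,\theta)$.

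\begin{lemma}
\label{lem:hypotheses}
The function $\varphi$ satisfies the hypotheses of Theorem~\ref{th:growth} for the form $\Lambda'$.
\end{lemma}

\begin{proof}
(1) Each $Z_i$ is a noncommutative polynomial in finitely many cluster monomials. By \eqref{eq:deg-mult}, multiplying $G$ on the left by one of them raises $\deg G$ by at most $\nu(G)$, where $\nu$ is one of finitely many valuations on $\cF$. These valuations are additive on products, so they are $O(|h|)$ on $Z^h$. Hence $\varphi(h+e_i)\leq\varphi(h)+O(1+|h|)$, which gives the quadratic bound.

(2) Apply \eqref{eq:convex} with $a=[u]_+$, $b=[-u]_+$ and $G=Z^{h-a-b}$. The powers of $v$ that come from multiplying monomials cancel.

(3) By Lemma~\ref{lem:two-charts}(4), we can write
$$Z_i\,\rho(Z_i)=\sum_{p\in N_i}f_pZ^p,\qquad0\neq f_p\in\cZ,$$
where $N_i$ consists of $0$ and of negative vectors, pairwise incongruent modulo $\ker\Lambda'$. Corollary~\ref{cor:normal}, with $F=Z_i$ and $G=Z^hZ_i$, gives
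\begin{equation}
\label{eq:key}
\varphi(h+2e_i)=\deg\sum_{p\in N_i}v^{\Lambda'(h,p)}f_pZ^{h+p}.
\end{equation}
For $f\in\cZ$ we have $\deg(fG)=\deg f+\deg G$. Indeed, the parts of top degree in $v$ of $f$ and of $\iota(G)$ are commutative Laurent polynomials, and they multiply.

So, if $\min h$ is large, the summands in \eqref{eq:key} have degrees $\varphi(h+p)+\Lambda'(h,p)+\deg f_p$. Either two of these degrees are equal, or the largest one equals $\varphi(h+2e_i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:large}]
Consider the element
$$D_h=v^{-2\Lambda(e,\gamma h)}X^eZ^h\rho(X^e)-Z^h .$$
By \eqref{eq:iota}, the coefficient of $X^{\gamma h+p}$ in $\iota(D_h)$ is the corresponding coefficient of $\iota(Z^h)$ multiplied by $v^{2\Lambda(e,p)}-1$. This factor vanishes for $p=0$ and has degree $0$ for negative $p$. Hence $\deg D_h=\theta(h)$.

We can also expand $D_h$ in $\cT'$, using parts (2) and (3) of Lemma~\ref{lem:two-charts} with $y=\gamma^{-1}e$. The exponents of $X^e$ and $\rho(X^e)$ have the form $y-p$ and $-y+p'$, where each of $p,p'$ is zero or negative. The pair $p=p'=0$ cancels against $Z^h$. Any other pair contributes $v^{\Lambda'(h,p+p')}Z^{h-p+p'}$ times a scalar independent of $h$, and $\Lambda'(h,p+p')\leq-\min h$. So there are a finite set $E\subset\ZZ^m$ and a constant $\kappa$ such that
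\begin{equation}
\label{eq:recursion}
\theta(h)\leq\kappa-\min h+\max_{u\in E}\varphi(h+u)
\end{equation}
whenever $\min h$ is large.

Fix $h\in P^\circ$. Choose $\delta>0$ so small that $\lfloor\delta k\rfloor$ steps from $E$ change each coordinate by at most $k/2$. Suppose that $\varphi(kh)>0$ for some large $k$. Starting from $kh$ and using \eqref{eq:recursion}, we can make $\lfloor\delta k\rfloor$ such steps, each increasing $\varphi$ by at least $k/2-\kappa$. We arrive at a point within $k/2$ of $kh$ in each coordinate, where $\varphi\geq\delta k^2/3$. For large $k$ this contradicts Theorem~\ref{th:growth}.

Thus $\varphi(kh)=0$ for large $k$. Since $\varphi(0)=0$, convexity gives $\varphi(h)=0$. So $\varphi$ vanishes on $P^\circ$. Now \eqref{eq:recursion} shows that $\theta(h)<0$, that is, $Z^h\equiv L_{\gamma h}$, once $\min h$ is large.

The elements $\overline{Z_i}$ also form a chart, already normalized as in Lemma~\ref{lem:two-charts}, with the same $\Lambda'$ and $\gamma$. Hence also $\overline{Z^h}\equiv L_{\gamma h}$ once $\min h$ is large. The coefficients of $Z^h-L_{\gamma h}$ in the basis $\BB$ then lie in $\mm\cap\overline{\mm}=0$.
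\end{proof}

We call a vector $h$ \emph{large} if $\min h\geq k_0$. The monomials $Z^h$ with $h$ large are bar-invariant, and it follows that all the $Z^h$ are.

\section{Proof of Theorem~\ref{th:chart}-IV. The basis in a chart}
\label{sec:basis}

We keep the chart of the previous section. We do not yet know that $\cU\subset\cT'$, but elements of $\cU$ still have well-behaved leading parts.

\begin{lemma}
\label{lem:top}
Let $0\neq G\in\cU$ and $h\in P^\circ$, and put $\nu=\nu'_h(G)$. There is a unique element $\sum c_gZ^g\in\cT'$, with $\Lambda'(h,g)=\nu$ for all its exponents, such that $\nu'_h(G-\sum c_gZ^g)<\nu$. Moreover, as $j\to\infty$,
\begin{equation}
\label{eq:asymptotics}
\deg\Big(v^{-j\nu}Z^{jh}G-\sum c_gZ^{g+jh}\Big)\longrightarrow-\infty .
\end{equation}
\end{lemma}

We call $\sum c_gZ^g$ the \emph{$h$-top} of $G$.

\begin{proof}
Uniqueness is clear. For $G\in\cT'$ the other claims follow from Proposition~\ref{pr:large}, since $Z^{jh}Z^g=v^{j\Lambda'(h,g)}Z^{g+jh}$ and $g+jh$ is eventually large.

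In general, choose $x\in P^\circ$ such that $\rho^{-1}(G)X^x$ is a polynomial in the $X_i$. Then $W=\rho(X^x)$ satisfies $GW\in\cA\subset\cT'$. By Lemma~\ref{lem:two-charts}(3), $\lt'_h(W)$ is a monomial. Long division of $GW$ by $W$ therefore gives, for every $r$, an element $G_r\in\cT'$ with $\nu'_h(G-G_r)<-r$. For large $r$, the element $\lt'_h(G_r)$ is the $h$-top of $G$. It remains to prove that
\begin{equation}
\label{eq:remainder}
\deg\big(Z^{jh}(G-G_r)\big)\leq(\kappa-r)j+O(1)\qquad(j\to\infty),
\end{equation}
with $\kappa$ independent of $r$.

We first note that, for every $H=\sum a_gL_g\in\cU$,
\begin{equation}
\label{eq:remove-W}
\deg H\leq\deg(HW)+\nu_x(\rho(H)).
\end{equation}
Indeed, by Corollary~\ref{cor:normal} and \eqref{eq:deg-mult}, we have
$$\deg(HW)=\max_g\big(\deg a_g+\Lambda(x,g)\big).$$
If $a_g\neq0$, then the basis element $\rho(L_g)=SL_g^-S^{-1}$ occurs in $\rho(H)$. Hence
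$$\nu_x(\rho(H))\geq\nu_x(\rho(L_g))=\nu_x(L_g^-)\geq-\Lambda(x,g),$$
and \eqref{eq:remove-W} follows.

Choose $j_0$ with $Z^{j_0h}G_r\in\cA$, and put $G'=Z^{j_0h}(G-G_r)\in\cU$. Then $G'W\in\cA$, so the case already treated gives
$$\deg(Z^{jh}G'W)\leq(\nu'_h(W)-r)j+O(1).$$
Applying \eqref{eq:remove-W} to $H=Z^{jh}G'$, we obtain \eqref{eq:remainder} with $\kappa=\nu'_h(W)+\nu_x(\rho(Z^h))$.
\end{proof}

For large $a,b$, put
$$J(a,b)=v^{\Lambda'(a,b)}Z^a\rho(Z^b)\in\cA .$$
By Lemma~\ref{lem:two-charts}(4), this element is pointed at $a-b$. Two applications of Proposition~\ref{pr:adjoint} give
\begin{equation}
\label{eq:JJ}
(J(a,b),J(a',b'))=v^{\Lambda'(a-a',\,b-b')}(Z^{a+b'},Z^{a'+b}).
\end{equation}
The monomials on the right belong to $\BB$. So this pairing is $\equiv1$ if $a-b=a'-b'$, and it is $\equiv0$ if $b=b'$ and $a\neq a'$.

By \eqref{eq:form}, the element $J(a,b)$ therefore has degree $0$, and the constant terms of its coefficients in $\BB$ are integers whose squares add up to $1$. Hence there is a unique element $L'_g\in\pm\BB$ with
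$$J(a,b)\equiv L'_g,\qquad g=a-b .$$
It depends only on $g$, and $L'_g\neq\pm L'_{g'}$ for $g\neq g'$.

\begin{lemma}
\label{lem:labels}
Every element of $\BB$ is one of the $\pm L'_g$. For every $h\in P^\circ$, the $h$-top of $L'_g$ is $Z^g$.
\end{lemma}

\begin{proof}
Let $L\in\BB$ have $h$-top $\sum c_gZ^g$. By uniqueness of the $h$-top, the $c_g$ are bar-invariant. Take $g$ with $c_g\neq0$, and let $j$ be large. By Proposition~\ref{pr:adjoint} and \eqref{eq:asymptotics},
\begin{align*}
(L,L'_g)\equiv(L,J(g+jh,jh))&=v^{-j\nu'_h(L)}(Z^{jh}L,Z^{g+jh})\\
&\equiv\sum_{g'}c_{g'}\,(Z^{g'+jh},Z^{g+jh}).
\end{align*}
The left side has degree at most $0$. Choosing $g$ with $\deg c_g$ maximal, we see that all the $c_g$ have degree at most $0$. Being bar-invariant, they are integers. The displayed congruence now reads $(L,L'_g)\equiv c_g$. So exactly one $c_g$ is nonzero, it equals $\pm1$, and $L=c_gL'_g$.
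\end{proof}

It follows that, for $h\in P^\circ$,
\begin{equation}
\label{eq:independent}
\nu'_h\Big(\sum c_gL'_g\Big)=\max\{\Lambda'(h,g):c_g\neq0\}.
\end{equation}
It also follows that $L'_0=1$, and that $L'_g=Z^g$ for large $g$. For $z\in\ker\Lambda'$, multiplication by the central frozen monomial $Z^z=X^{\gamma z}$ permutes $\BB$, so $L'_{g+z}=Z^zL'_g$.

Next we claim that
\begin{equation}
\label{eq:width}
\nu'_h(L)+\nu'_h(\rho(L))\geq0\qquad(L\in\BB,\ h\in P^\circ).
\end{equation}
For large $j$, Lemmas~\ref{lem:top} and~\ref{lem:labels} give $\deg(Z^{jh}L)=j\nu'_h(L)$. Together with Corollary~\ref{cor:normal}, they also give
$$\deg(LZ^{jh})=\deg(\rho(L)\rho(Z^{jh}))=\deg(Z^{jh}\rho(L))=j\nu'_h(\rho(L)).$$
The elements $Z^{jh}L$ and $LZ^{jh}$ are bar-conjugate and nonzero, so the sum of their degrees is nonnegative. This proves \eqref{eq:width}.

\begin{proof}[Proof of Theorem~\ref{th:chart}]
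Let $a\in P$, and suppose that $L'_{g'}$ occurs in $F=Z^aL'_g$. Then $\rho(L'_{g'})$ occurs in $\rho(F)$. By \eqref{eq:independent} and \eqref{eq:width}, for every $h\in P^\circ$ we have
$$-\nu'_h(\rho(F))\leq-\nu'_h(\rho(L'_{g'}))\leq\Lambda'(h,g')\leq\nu'_h(F).$$
Since $\nu'_h(\rho(Z^a))=-\Lambda'(h,a)$, this says that
\begin{equation}
\label{eq:window}
-\nu'_h(\rho(L'_g))\leq\Lambda'(h,g'-a)\leq\Lambda'(h,g).
\end{equation}
Hence $g'-a$ lies in a finite union of cosets of $\ker\Lambda'$, independent of $a$.

If $\min a$ is large enough, each $g'$ is therefore congruent modulo $\ker\Lambda'$ to a large vector, and $L'_{g'}=Z^{g'}$. Thus $F\in\cT'$, and so $L'_g\in\cT'$. This shows that $\cU\subset\cT'$. Part (1) now follows from Lemma~\ref{lem:labels}.

For $g=0$ and any $a\in P$, \eqref{eq:window} gives $g'-a\in\ker\Lambda'$. So $Z^a=fL'_a$ with $f\in\cZ$, and comparing tops gives $f=1$. The element $\rho(Z^a)\in\pm\BB$ is pointed at $-a$, so it equals $L'_{-a}$. This proves (2).

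For each $g$, choose large $a,b$ with $a-b=g$, and write $J_g=J(a,b)$. Since $J_g$ is pointed at $g$ and $J_g\equiv L'_g$, we have $J_g\in L'_g+\sum_{g'\prec g}\mm L'_{g'}$. Inverting these relations, we get
\begin{equation}
\label{eq:L-through-J}
L'_g=J_g+\sum_{g'\prec g}m_{g'}J_{g'},\qquad m_{g'}\in\mm .
\end{equation}
The sum may be infinite, but it has only finitely many terms with $\Lambda'(e,g')$ above any given bound. For $h\in P$ we have
$$Z^hJ(a,b)=v^{\Lambda'(h,a-b)}J(a+h,b),$$
and $\Lambda'(h,g')\leq\Lambda'(h,g)$ whenever $g'\prec g$. Multiplying \eqref{eq:L-through-J} by $v^{-\Lambda'(h,g)}Z^h$ and expanding in the basis $\{L'_g\}$ gives (3).
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:main}

We use $f$ to identify $\cA_2$ with $\cA=\cA_1$, and hence to identify their skew-fields of fractions. Let $Y^g$ be the monomials of a seed of $\cA_2$, with exchange matrix $\tilde B_2$. Let $M_g$ be the elements of $\BB_2$ labeled in this seed, and let $\rho_2$ be the twist of $\cA_2$.

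The $Y_i$ form a chart of $\cA$. So there is a homomorphism $\chi:\ZZ^m\to R^\times$ such that the monomials $Z^g=\chi(g)Y^g$ are as in Theorem~\ref{th:chart}. We will show that
\begin{equation}
\label{eq:goal}
\chi(g)M_g=L'_g\qquad(g\in\ZZ^m),
\end{equation}
which proves the theorem.

Let $b$ be a column of $\tilde B_2$. The corresponding mutated variable has the form
$$Y^a+Y^{a+b}=\chi(a)^{-1}\big(Z^a+\chi(b)^{-1}Z^{a+b}\big).$$
It belongs to a chart of $\cA$, so by Theorem~\ref{th:chart} it is a unit multiple of an element of $\BB_1$. The expression in parentheses is pointed at $a$, so it equals $L'_a$ and is bar-invariant. Hence $\chi(b)=\pm1$. By \eqref{eq:pointed} for $\BB_2$, the coefficients of $\chi(g)M_g$ in the monomials $Z^{g'}$ are therefore invariant under $v\mapsto v^{-1}$. The same is true for $L'_g$.

The elements $\rho_2(Y_i)$ also form a chart of $\cA$. So, for $h\in P$, the element $\chi(h)^{-1}\rho_2(Y^h)$ is a unit multiple of an element of $\BB_1$. It is pointed at $-h$ in the monomials $Z^g$, so it equals $L'_{-h}=\rho(Z^h)$. Thus, for large $a$ and $h$,
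$$J(a,h)=\chi(a-h)\,v^{\Lambda'(a,h)}Y^a\rho_2(Y^h).$$
By \eqref{eq:triangular} for $\BB_2$, and since $\chi=\pm1$ on the columns of $\tilde B_2$, we get
$$J_g\in\chi(g)M_g+\sum_{g'\prec g}\mm\,\chi(g')M_{g'} .$$
Consequently $\chi(g)M_g$ also has an expansion of the form \eqref{eq:L-through-J}.

The difference $\chi(g)M_g-L'_g\in\cT'$ is therefore a formal combination of the pointed elements $J_{g'}$ with coefficients in $\mm$. If it were nonzero, its leading part for $\nu'_e$ would have nonzero coefficients lying in $\mm$ and invariant under $v\mapsto v^{-1}$. This is impossible, and \eqref{eq:goal} follows. \qed

\begin{proof}[Proof of Corollary~\ref{cor:acyclic}]
For a compatible order, the basis of \cite{BZ14} is the triangular basis of the cluster structure \cite{Q20}, so Theorem~\ref{th:main} applies.

Suppose that $\lhd$ is not compatible, say $j\lhd i$ and $b_{ij}<0$. Put $e'_k=-e_k+[b_k]_+$ and $N=d_jb_{ji}>0$. Every compatible order puts $i$ before $j$, and its standard monomial with label $-e_i-e_j$ is
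$$E=v^{-\Lambda(e'_i,e'_j)}X'_iX'_j=C+v^NX^{g},\qquad g=e'_i+e'_j-b_j .$$
Here $C$ is a sum of three monomials with coefficient $1$, and $X^g$ is a cluster monomial. In \cite{BZ14}, a basis element is the bar-invariant element congruent to a standard monomial modulo the $v\ZZ[v]$-span of the standard monomials. So $C$ and $X^g$ lie in $R^\times\BB$.

For the order $\lhd$, the standard monomial with the same label is $\overline E=C+v^{-N}X^g$. The corresponding basis element is $C+(v^N+v^{-N})X^g$, which does not lie in $R^\times\BB$.
\end{proof}

\section{Example: rank one}
\label{sec:example}

Take $m=2$, $n=1$, $b_1=e_2$ and $\Lambda(e_2,e_1)=1$. The algebra $\cA$ is generated by $X_1$, $X'_1$ and $X_2^{\pm1}$, with $X_1X'_1=1+v^{-1}X_2$. The basis $\BB$ consists of the cluster monomials of the two seeds. We have $\rho(X_1)=X'_1$, $\rho(X_2)=X_2^{-1}$, and
$$S=\sum_{r\geq0}\frac{(-v^{-1})^r}{(1-v^{-2})\cdots(1-v^{-2r})}\,X_2^r .$$

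For every $c\in R^\times$, the assignment $X_1\mapsto cX_1$, $X_2\mapsto X_2$ defines an automorphism of $\cA$. So the units in Theorem~\ref{th:main} are needed.

The elements $Z_1=X^{e_1}+X^{e_1+e_2}$ and $Z_2=X_2$ lie in $\cA$, are bar-invariant, satisfy the same commutation relation as $X_1,X_2$, and generate $\cF$. However, $Z_1$ is a sum of two elements of $\BB$. So the condition $\cA\subset\cT'$ in the definition of a chart cannot be weakened to the condition that the $Z_i$ generate $\cF$. In this example the coefficients of $Z_1^j$ are Gaussian binomial coefficients, and $\deg Z_1^j=\lfloor j^2/4\rfloor$. This is the kind of growth that Theorem~\ref{th:growth} rules out for a chart.

\section{Proof of the growth lemma}
\label{sec:growth}

We now prove Theorem~\ref{th:growth}.

\begin{proof}
Consider the functions $\varphi_k(x)=k^{-2}\varphi(kx)$ on $k^{-1}P$. By (2), they are convex along every lattice line. By (1), they are uniformly bounded on bounded sets. Hence they are uniformly Lipschitz on compact subsets of $\RR_{>0}^m$.

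By the Arzel\`a--Ascoli theorem, every sequence of values of $k$ tending to infinity has a subsequence along which $\varphi_k$ converges locally uniformly to a function $Q$ on $\RR^m_{>0}$. This function is continuous and midpoint convex, hence convex, and $0\leq Q(x)\leq\kappa|x|^2$. It suffices to show that every such limit $Q$ is zero.

Suppose that $Q$ is differentiable at $x$, and choose $h_k\in P$ with $h_k/k\to x$. For every $u\in\ZZ^m$ we have, along the subsequence,
\begin{equation}
\label{eq:gradient}
\frac{\varphi(h_k+u)-\varphi(h_k)}{k}\longrightarrow dQ_x(u).
\end{equation}
Indeed, by convexity the numerator lies between the average slopes of $\varphi$ over $\lfloor\varepsilon k\rfloor$ steps in the direction $u$ on either side of $h_k$. Divide by $k$, and let first $k\to\infty$ and then $\varepsilon\to0$.

Fix $i$. By (3) and \eqref{eq:gradient}, two entries in the list
$$2\,dQ_x(e_i),\qquad dQ_x(p)+\Lambda(x,p)\quad(p\in N_i)$$
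are equal. So either $dQ_x(e_i)=0$, or
\begin{equation}
\label{eq:tie}
dQ_x(w)=\Lambda(x,u)
\end{equation}
for one of the finitely many pairs
\begin{align*}
(w,u)&=(2e_i-p,\ p)&&(0\neq p\in N_i),\\
(w,u)&=(p-p',\ p'-p)&&(p,p'\in N_i,\ p\neq p').
\end{align*}
Each of these pairs satisfies $u\notin\ker\Lambda$ and $\Lambda(w,u)\leq0$.

We claim that the solution set $\Sigma$ of \eqref{eq:tie} has measure zero. By Alexandrov's theorem \cite[Theorem~14.25]{Vi}, for almost every $x$ there is a positive semidefinite symmetric bilinear form $H$ such that
$$dQ_{x+y}=dQ_x+H(y,\cdot)+o(|y|)$$
as $x+y\to x$ through points of differentiability. If $\Sigma$ had positive measure, we could choose such an $x\in\Sigma$ that is also a point of density of $\Sigma$. The linear function $y\mapsto H(y,w)-\Lambda(y,u)$ would then be $o(|y|)$ on a set of density one at $0$, and so would vanish identically.

In particular, $H(w,w)=\Lambda(w,u)\leq0$. Since $H$ is positive semidefinite, this forces $H(\cdot,w)=0$. Then $\Lambda(\cdot,u)=0$, contrary to $u\notin\ker\Lambda$. This proves the claim.

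Thus $dQ_x(e_i)=0$ for almost every $x$ and every $i$. Being locally Lipschitz, $Q$ is constant. The bound $0\leq Q(x)\leq\kappa|x|^2$ gives $Q=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} F.~Ambrosino and D.~Gaiotto, \emph{Renormalization group flow in Schur quantization}, arXiv:2503.16685.

\bibitem{BZ05} A.~Berenstein and A.~Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. \textbf{195} (2005), 405--455.

\bibitem{BZ14} A.~Berenstein and A.~Zelevinsky, \emph{Triangular bases in quantum cluster algebras}, Int. Math. Res. Not. (2014), no.~6, 1651--1688.

\bibitem{CMMM} M.-W.~Cheung, T.~Magee, T.~Mandel and G.~Muller, \emph{Valuative independence and cluster theta reciprocity}, arXiv:2505.09585.

\bibitem{CGS} C.~C\'ordova, D.~Gaiotto and S.-H.~Shao, \emph{Infrared computations of defect Schur indices}, J. High Energy Phys. (2016), no.~11, 106.

\bibitem{FL} J.~Fei and T.~Liu, \emph{Common crystal lattices and upper global bases for quantum cluster algebras}, arXiv:2611.38705.

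\bibitem{Ga} D.~Gaiotto, \emph{$K_{\mathfrak q}$-algebras}, arXiv:2609.38702.

\bibitem{GY} K.~R.~Goodearl and M.~T.~Yakimov, \emph{Integral quantum cluster structures}, arXiv:2003.04434.

\bibitem{KY} S.~Keel and T.~Y.~Yu, \emph{The Frobenius structure theorem for affine log Calabi--Yau varieties containing a torus}, arXiv:1908.09861.

\bibitem{KO} Y.~Kimura and H.~Oya, \emph{Twist automorphisms on quantum unipotent cells and dual canonical bases}, arXiv:1701.02268.

\bibitem{KQW} Y.~Kimura, F.~Qin and Q.~Wei, \emph{Twist automorphisms and Poisson structures}, SIGMA \textbf{19} (2023), 105.

\bibitem{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, Boston, 1993.

\bibitem{Q17} F.~Qin, \emph{Triangular bases in quantum cluster algebras and monoidal categorification conjectures}, Duke Math. J. \textbf{166} (2017), 2337--2442.

\bibitem{Q20} F.~Qin, \emph{Dual canonical bases and quantum cluster algebras}, arXiv:2003.13674.

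\bibitem{Vi} C.~Villani, \emph{Optimal transport: old and new}, Springer, Berlin, 2009.

\bibitem{Ya} M.~Yakimov, \emph{Rigidity of quantum tori and the Andruskiewitsch--Dumas conjecture}, arXiv:1204.3218.

\bibitem{Zhou} Y.~Zhou, \emph{Cluster structures and subfans in scattering diagrams}, SIGMA \textbf{16} (2020), 013.

\end{thebibliography}

\end{document}
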